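\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\a{\alpha}\def\b{\beta}\def\ad{{\dot\alpha}}\def\bd{{\dot\beta}}
\def\w{\omega}\def\s{\sigma}\def\g{\gamma}\def\ve{\varepsilon}\def\pa{\partial}
\def\N{\mathcal N}\def\H{\mathcal H}\def\W{\mathcal W}\def\U{\mathcal U}
\def\J{\mathcal J}\def\V{\mathcal V}\def\cP{\mathcal P}
\def\D{{\rm D}}\def\Dd{\bar{\rm D}}

\title{Superfield continuous spin equations of motion\\ in $\N$-extended anti-de Sitter superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give superfield equations of motion for supersymmetric continuous spin representations in $4D$ anti-de Sitter superspace, for any radius and any number $\N$ of supersymmetries. The smallest such multiplets are classified. They form a two-parameter family for $\N=1,2$ and a one-parameter family for $\N\geq3$. Each is described by a superfield in the spinor representation of $SO(\N)$ that depends on a commuting spinor. We prove that the equations are formally integrable and irreducible. Their flat limit is the $\N$-extended version of the chiral superfield equations of Buchbinder, Gates and Koutrolikos. We also derive a bound on the superhelicity, which shows that continuous spin supermultiplets are ghost-free only in flat space.
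\end{abstract}

\section{Introduction}

Wigner's list of massless particles \cite{Wigner} includes the \emph{continuous spin} representations (CSR). They are labeled by a mass scale $\mu$ and contain all integer helicities (single valued CSR) or all half-odd helicities (double valued CSR); see \cite{BS} for a review. Supersymmetry joins the two kinds into supersymmetric continuous spin representations (sCSR) \cite{BKRX}. Buchbinder, Gates and Koutrolikos \cite{BGK} made this manifest in $4D$, $\N=1$ Minkowski superspace, by imposing Wigner's conditions on a chiral or complex linear superfield.

The flat theory has been developed considerably since then. There are formulations with a commuting spinor coordinate \cite{BFI}, component actions \cite{BKSZ,Naj}, an off-shell $\N=1$ superfield action \cite{BFIK} and superparticle models \cite{BF1,BC}. Extended supersymmetry is listed as an open problem in \cite{BFIK}.

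In anti-de Sitter (AdS) space, Metsaev found bosonic and fermionic continuous spin fields that depend on two parameters and are ghost-free in a large domain \cite{M1,M2}. Wigner-type equations in AdS are studied in \cite{BFIP,AGP}. Much less is known with supersymmetry. An infinite spin limit of massive $\N=1$ component multiplets was considered in \cite{KZ}. Buchbinder and Fedoruk \cite{BF2} constructed a classical $\N=1$ superparticle in AdS superspace, and found that one of the two flat $\kappa$-symmetries is lost. To our knowledge, superfield equations in AdS have not been given for any $\N$.

The aim of this work is to find them for every $\N$. The flat constraints cannot simply be covariantized, because in AdS the fermionic operators that they set to zero are square roots of the operators that define continuous spin. We determine the exact algebra of these operators and obtain from it:
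\begin{enumerate}
\item all continuous spin supermultiplets of minimal size, eq.~\eqref{g};
\item their superfield equations \eqref{E1}--\eqref{E4}, with a proof that these have no hidden integrability conditions and admit no further constraint;
\item a bound \eqref{bound} that excludes continuous spin from every ghost-free AdS supermultiplet.
\end{enumerate}
The algebra is an example of a finite $W$-superalgebra (see \cite{RYJ} for a related one), and a supersymmetric analogue of Metsaev's algebra of light-cone spin operators \cite{M2}. Our consistency proof follows the idea of Skryabin's equivalence \cite{Sk,ZS}, but is given in full.

Section 2 treats the representations algebraically. Section 3 turns them into superfield equations and takes the flat limit. Section 4 recovers the single and double valued CSR as components.

\section{sCSR in AdS from the symmetry algebra viewpoint}

\subsection{$4D$, $\N$-extended AdS superalgebra}

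Let $\w$ be the inverse AdS radius and $I,J=1,\dots,\N$. We write $osp(\N|4)$ as
\begin{equation}\label{osp}
\begin{aligned}
&\{Q^I_\a,\bar Q^J_\ad\}=\delta^{IJ}P_{\a\ad},\qquad
\{Q^I_\a,Q^J_\b\}=\w(\delta^{IJ}M_{\a\b}+\ve_{\a\b}R^{IJ}),\\
&[P_{\a\ad},Q^I_\b]=\w\,\ve_{\a\b}\bar Q^I_\ad,\qquad
[M_{\a\b},Q^I_\g]=\ve_{\b\g}Q^I_\a+\ve_{\a\g}Q^I_\b,\\
&[R^{IJ},Q^K_\a]=\delta^{JK}Q^I_\a-\delta^{IK}Q^J_\a .
\end{aligned}
\end{equation}
The conjugate relations follow by exchanging barred and unbarred objects and sending $\w\to-\w$. The even brackets follow from the Jacobi identity. The hermiticity rules are $Q^\dagger=\bar Q$, $M^\dagger=-\bar M$ and $R^\dagger=-R$.

Let spinor indices take the values $\pm$, with $\ve_{-+}=1$, and put
\begin{equation}
\begin{aligned}
&q=Q_+,\quad s=Q_-,\quad m=M_{++},\quad n=M_{+-},\quad m'=M_{--},\\
&P=P_{+\dot+},\quad k=P_{-\dot+},\quad \bar k=P_{+\dot-},\quad P'=P_{-\dot-},
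\end{aligned}
\end{equation}
with barred partners for the first line. The operator $n$ counts undotted $+$ indices minus undotted $-$ indices, and $\bar n$ does the same for dotted ones. Besides the anticommutators in \eqref{osp} we use
\begin{equation}\label{lc}
\begin{aligned}
&[P,s]=-\w\bar q,\quad [k,q]=\w\bar q,\quad [k,\bar s]=\w s,\quad [m,s]=-2q,\quad [m',q]=2s,\\
&[m,k]=-2P,\quad [m',P]=2k,\quad [m,m']=-4n,\\
&[P,k]=\w^2\bar m,\quad [k,\bar k]=\w^2(n-\bar n),\quad [P,P']=\w^2(n+\bar n),
\end{aligned}
\end{equation}
and their conjugates. With $\rho=-\tfrac12R^{KL}R^{KL}$, the quadratic Casimir is
\begin{equation}\label{C}
\begin{aligned}
C&=C_B-\w\Sigma-\tfrac12\w^2\rho,\qquad
\Sigma=\tfrac12[q^K,s^K]-\tfrac12[\bar q^K,\bar s^K],\\
C_B&=\tfrac12\{P,P'\}-\tfrac12\{k,\bar k\}
+\tfrac12\w^2\big(n^2+\bar n^2-\tfrac12\{m,m'\}-\tfrac12\{\bar m,\bar m'\}\big).
\end{aligned}
\end{equation}
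Here $C_B$ is the Casimir of $so(3,2)$. At $\w=0$ both reduce to the squared mass.

\subsection{The little superalgebra}

The AdS momenta do not commute, but $m,\bar m,P$ do, and we use their eigenvalues as the momentum in Wigner's method. They are the anticommutators of $q$ and $\bar q$, so positivity gives $P\geq\w|m|$. We leave aside the boundary of this cone, which carries the singletons and the vacuum. Any interior point is moved to $m=0$, $P=1$ by the transformations generated by $n,\bar n,k,\bar k$. There $q^I,\bar q^I$ are fermionic oscillators, so it is enough to know their vacua. We call a state $v$ \emph{standard} if
\begin{equation}\label{std}
mv=\bar mv=0,\qquad Pv=v,\qquad \bar q^Iv=0 .
\end{equation}

The operators $C$, $R^{IJ}$ and
\begin{equation}
z=u-\tfrac12\N,\qquad u=\bar n-n,
\end{equation}
preserve \eqref{std}. With a suitable orientation, $u/2$ is the helicity and $z/2$ the superhelicity. There are also the odd operators
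\begin{equation}\label{G}
G^I=s^I-kq^I,\qquad \bar G^I=\bar s^I+\w A^I,\qquad A^I=q^I(\bar n+1)+q^KR^{IK}.
\end{equation}
To see that they preserve \eqref{std}, note that $[\bar m,G]=[m,\bar G]=0$ and that on a standard state
\begin{equation}
\begin{aligned}
&mG^Iv=2(P-1)q^Iv=0, &&\bar m\bar G^Iv=-2\bar q^Iv=0,\\
&[P,G^I]v=-(\w\bar q^I+\w^2\bar mq^I)v=0, &&[P,\bar G^I]v=\w q^I(1-P)v=0,\\
&\bar q^JG^Iv=\delta^{IJ}k(1-P)v=0, &&\bar q^J\bar G^Iv=\w\delta^{IJ}\big(P(\bar n+1)-\bar n\big)v=0 .
\end{aligned}
\end{equation}

We now compute their algebra. In the rest of this subsection all operators act on a standard state. Moving $m,\bar m,P,\bar q$ to the right gives
\begin{equation}
\begin{aligned}
&\{s^I,kq^J\}+\{s^J,kq^I\}=2\w\delta^{IJ}kn,\qquad \{kq^I,kq^J\}=-2\w\delta^{IJ}k,\\
&\{\bar s^I,A^J\}+\{\bar s^J,A^I\}=2\delta^{IJ}\big(\bar k(\bar n+1)-q^K\bar s^K\big),\\
&\{A^I,A^J\}=-\delta^{IJ}q^Kq^LR^{KL}.
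\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{W1}
\{G^I,G^J\}=2\w\,\delta^{IJ}T^+,\qquad \{\bar G^I,\bar G^J\}=2\w\,\delta^{IJ}T^-,
\end{equation}
where
\begin{equation}\label{T}
T^+=t,\qquad T^-=-\bar t-q^K\bar s^K-\tfrac12\w\,q^Kq^LR^{KL},\qquad t=\tfrac12m'-k(n+1).
\end{equation}
For the mixed anticommutator we need $\{s^I,\bar s^J\}=\delta^{IJ}P'$ and
\begin{equation}
\begin{aligned}
\{kq^I,\bar s^J\}&=\delta^{IJ}k\bar k-\w s^Jq^I,\\
\{s^I,A^J\}&=q^Is^J-\delta^{IJ}q^Ks^K+\w\big[\delta^{IJ}n(\bar n+1)+(u+1)R^{IJ}+R^{IK}R^{JK}\big],\\
\{kq^I,A^J\}&=\w R^{IJ}-\w\delta^{IJ}(\bar n+2-\N).
\end{aligned}
\end{equation}
Since $[R^{IK},R^{JK}]=(2-\N)R^{IJ}$, these add up to
\begin{equation}
\begin{aligned}
\{G^I,\bar G^J\}={}&\delta^{IJ}\big[P'-k\bar k-\w q^Ks^K+\w^2(n\bar n+2n+\bar n+2-\N)\big]\\
&+\w^2\big(zR^{IJ}+\tfrac12\{R^{IK},R^{JK}\}\big).
\end{aligned}
\end{equation}
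On the other hand, \eqref{C} becomes
\begin{equation}
C=P'-k\bar k-\w q^Ks^K+\w^2\big[\tfrac12(n^2+\bar n^2)+2n+\bar n-\tfrac12\N u-\tfrac12\rho\big].
\end{equation}
Eliminating $P'$ we arrive at
\begin{equation}\label{W2}
\{G^I,\bar G^J\}=\delta^{IJ}\Big[C+\tfrac18\w^2(\N-4)^2-\tfrac12\w^2(z^2-\rho)\Big]
+\w^2\Big(zR^{IJ}+\tfrac12\{R^{IK},R^{JK}\}\Big).
\end{equation}
In addition,
\begin{equation}\label{W3}
[z,G^I]=G^I,\qquad [z,\bar G^I]=-\bar G^I,\qquad [z,R^{IJ}]=0,
\end{equation}
the $R^{IJ}$ generate $so(\N)$ and rotate $G^I,\bar G^I$ as vectors, and $C$ is central. For $\w>0$, the algebra with these relations and \eqref{W1}, \eqref{W2} will be called the \emph{little superalgebra} $\W$.

As a check, take $\N=1$ and $G=\bar G=0$ at $z=2j+\frac12$. Then $C=\w^2(2j^2+j-1)$. This is the known value $\w^2[E(E-2)+j(j+1)]$ for the massless multiplet with spins $(j,j+\frac12)$ and lowest energy $E=j+1$.

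At $\w=0$, a massless multiplet has $G=\bar G=0$. These are the conditions $Q_2=\bar Q_{\dot2}=0$ of \cite{BGK}, and $T^\pm$ are then the transverse components of the Pauli--Lubanski vector. For $\w>0$ the same conditions would force $T^\pm=0$ by \eqref{W1}. A continuous spin multiplet in AdS must therefore represent $G$ and $\bar G$ nontrivially.

\subsection{The minimal supermultiplets}

We define an \emph{sCSR in AdS} to be an irreducible representation $\H=\bigoplus_z\H_z$ of $\W$ on which $C$ is a number and $T^\pm$ are invertible. Here the $\H_z$ are finite dimensional eigenspaces of $z$, and $u=z+\N/2$ is an integer. Unitarity is not assumed. We write $\s=(-1)^u$.

Since $(G^1)^2=\w T^+$, the map $G^1:\H_z\to\H_{z+1}$ is bijective. The $\N-1$ operators $(G^1)^{-1}G^I$, $I\geq2$, act on $\H_z$, anticommute, and square to $-1$. Hence all values of $u$ occur with the same multiplicity, and
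\begin{equation}\label{dim}
\dim\H_z\geq d=2^{\lfloor(\N-1)/2\rfloor}.
\end{equation}
We call the multiplet \emph{minimal} if equality holds.

Let $\g^I$ be Dirac matrices of $SO(\N)$, with $\{\g^I,\g^J\}=2\delta^{IJ}$ and $\g^{IJ}=\frac12[\g^I,\g^J]$. In a minimal multiplet the Clifford algebra just found acts irreducibly. So we can identify $\H_z$ with the spinors for odd $\N$, and with the Weyl spinors of chirality $\s$ for even $\N$ (after reflecting one value of $I$ if necessary), in such a way that $G^I=\a_z\g^I$ on $\H_z$.

The difference $R^{IJ}-\frac12\g^{IJ}$ commutes with every $G^K$. By Schur's lemma it is a number, independent of $z$. These numbers form a one-dimensional representation of $so(\N)$, so
\begin{equation}\label{R}
R^{IJ}=\tfrac12\g^{IJ}+ir\,\ve^{IJ},\qquad r=0\ \text{ unless }\ \N=2 .
\end{equation}
For $\N=2$ our convention is $\g^{12}=i\s$ on $\H_z$. Up to scale, $\g^I$ is the only vector operator between two such spinor spaces. Hence $\bar G^I=\b_z\g^I$ on $\H_{z+1}$.

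Only the products $g_z=\a_z\b_z$ are independent of the normalization of the basis. On $\H_z$ the left side of \eqref{W2} is $(g_{z-1}+g_z)\delta^{IJ}+(g_{z-1}-g_z)\g^{IJ}$. For $r=0$ the right side is evaluated with $\rho=\N(\N-1)/8$ and $\{R^{IK},R^{JK}\}=-\frac12(\N-1)\delta^{IJ}$, and for $\N=2$ with $R^{12}=i(\frac12\s+r)$. We find that \eqref{W2} is equivalent to
\begin{equation}\label{rec}
\begin{aligned}
g_{z-1}+g_z&=C+\w^2\big[\tfrac3{16}(\N-3)(\N-4)-\tfrac12(z^2+\s r+r^2)\big],\\
g_{z-1}-g_z&=\w^2z\,(\tfrac12+\s r)\qquad\text{(absent for $\N=1$)}.
\end{aligned}
\end{equation}
The general solution is
\begin{equation}\label{g}
\begin{aligned}
g_z&=\tfrac14\w^2\big[\nu_\s^2-(z+\tfrac12+\s r)^2\big],\qquad \nu_+=\nu_-\ \text{ unless }\ \N=1,\\
C&=\w^2\big[\tfrac14(\nu_+^2+\nu_-^2)-\tfrac18-\tfrac3{16}(\N-3)(\N-4)\big].
\end{aligned}
\end{equation}
Conversely, these formulas satisfy all relations of $\W$. The operators $T^\pm$ are invertible exactly when no $g_z$ vanishes. In that case the representation is irreducible, because the $\bar G^1G^I$ act irreducibly on each $\H_z$ and $G,\bar G$ connect all $z$.

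Thus \emph{the minimal sCSR are exactly the representations \eqref{R}, \eqref{g} with all $g_z\neq0$}. Their parameters are $(\nu_+^2,\nu_-^2)$ for $\N=1$, $(\nu^2,r)$ for $\N=2$, and $\nu^2$ for $\N\geq3$. For $\N=1$ every sCSR is minimal: by \eqref{W2}, the vectors $G^jv$, $j\in\mathbb Z$, span a subrepresentation whenever $v\in\H_z$ is an eigenvector of $\bar GG$.

We define the spin scale by
\begin{equation}\label{mu}
\mu^2=\tfrac1{16}\w^2\nu_+^2\nu_-^2 ,
\end{equation}
which is the flat limit of $T^-T^+=g_zg_{z+1}/\w^2$.

\subsection{Positivity}

Consider now any representation of \eqref{osp} with a positive scalar product. As usual in Wigner's method, we diagonalize $m,\bar m,P$. Operators that commute with all three then act within each eigenspace, as do their adjoints. By \eqref{lc}, one such operator is
\begin{equation}
\Gamma^I=Ps^I-kq^I-\w(\bar n\bar q^I-\bar m\bar s^I),\qquad
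\Gamma^{I\dagger}=\bar s^IP-\bar q^I\bar k+\w(q^In-s^Im).
\end{equation}
On a standard state,
\begin{equation}
\Gamma^Iv=G^Iv,\qquad
\Gamma^{I\dagger}v=\bar G^Iv-\w q^I(u+2)v-\w q^KR^{IK}v .
\end{equation}
The last two terms are excited states of the oscillators $q$, so they are orthogonal to all standard states. Hence $\bar G^I=(G^I)^\dagger$ on $\H$, while $z$ and $\rho$ are hermitian. The trace of \eqref{W2} must then be non-negative, which gives
\begin{equation}\label{bound}
z^2\leq\frac{2C}{\w^2}+\frac{(\N-4)^2}4+\Big(1-\frac4\N\Big)\rho .
\end{equation}

An irreducible multiplet has fixed $C$. It also contains only finitely many inequivalent $SO(\N)$ representations, since it is built from one of them by even generators and at most $4\N$ supercharges. So $\rho$ is bounded, and with it $z$ and all helicities. We conclude that \emph{for $\w>0$ no ghost-free supermultiplet contains a continuous spin field}, minimal or not, although ghost-free continuous spin fields exist individually \cite{M1,M2}. This agrees with the finite spin of the positive energy representations \cite{HFN}. The argument here does not use their classification.

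For $\N=1$ the bound can be written in terms of $\mu$. In any irreducible $\H$, the operators $\nu_\s^2=4\bar GG/\w^2+(z+\frac12)^2$ and $\nu_{-\s}^2=4G\bar G/\w^2+(z-\frac12)^2$ define two central elements $\nu_\pm^2$, by \eqref{W2} and \eqref{W3}. Positivity of $\bar GG$ and $G\bar G$ gives $16\mu^2\geq\w^2(z^2-\frac14)^2$, and so
\begin{equation}\label{bound1}
(\text{superhelicity})^2\leq\frac\mu\w+\frac1{16}.
\end{equation}
The massless multiplets with $j\geq\frac12$ saturate this bound. As $\w\to0$ at fixed $\mu$ it disappears.

\section{AdS superspace realization of the supermultiplets}

\subsection{From the algebra to superspace}

The AdS superspace is the quotient of $OSp(\N|4)$ by the Lorentz and $SO(\N)$ subgroups. Its covariant derivatives $\D^I_\a$, $\Dd^I_\ad$ and $\cP_{\a\ad}=i\nabla_{\a\ad}$ commute with the isometries. Together with the local Lorentz and $SO(\N)$ generators they obey \eqref{osp}, with $Q\to\D$ and $P\to\cP$. All identities of section 2.2 therefore apply to superfields.

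To keep Lorentz symmetry manifest we introduce commuting spinors $\xi,\zeta$ with $\xi^\a\zeta^\b-\zeta^\a\xi^\b=\ve^{\a\b}$. The indices $+$ and $-$ now denote contraction with $\xi$ and $\zeta$. A superfield with $SO(\N)$ indices that depends on $\xi,\zeta$ is the same as a function on the supergroup. The Lorentz generators act as
\begin{equation}
m=-2\,\xi\cdot\pa_\zeta,\qquad m'=2\,\zeta\cdot\pa_\xi,\qquad n=\xi\cdot\pa_\xi-\zeta\cdot\pa_\zeta .
\end{equation}
The conditions $m\Phi=\bar m\Phi=0$ say that $\Phi$ does not depend on $\zeta,\bar\zeta$. Only $\xi$ remains, as in the flat formulations \cite{BFI,BF1}.

On a standard superfield, \eqref{lc} gives $Ps\Phi=s\Phi$, $P\bar s\Phi=(\bar s+\w q)\Phi$ and $Pm'\Phi=(m'-2k)\Phi$. With $\pa_\a=\pa/\pa\xi^\a$, our operators then take the covariant form
\begin{equation}\label{cov}
\begin{aligned}
z&=\bar\xi\cdot\bar\pa-\xi\cdot\pa-\tfrac12\N,\\
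G^I&=\ve^{\a\b}\bar\xi^\ad\cP_{\a\ad}\D^I_\b,\\
\bar G^I&=\ve^{\ad\bd}\xi^\a\cP_{\a\ad}\Dd^I_\bd+\w\,\xi^\a\D^J_\a\big(\delta^{IJ}\bar\xi\cdot\bar\pa+R^{IJ}\big),\\
t&=\ve^{\a\b}\bar\xi^\ad\cP_{\a\ad}\pa_\b,\qquad \bar t=\ve^{\ad\bd}\xi^\a\cP_{\a\ad}\bar\pa_\bd .
\end{aligned}
\end{equation}
The parity $\s$ is the reflection $\xi\to-\xi$.

\subsection{Superfield description of sCSR}

Given a representation $\H$ of $\W$, we assign to each $v\in\H$ a standard superfield $\Phi(v)$, linear in $v$. The equations of motion are
\begin{equation}\label{gen}
w\,\Phi(v)=\Phi(wv),\qquad w\in\{z,R^{IJ},G^I,\bar G^I\},
\end{equation}
where on the left $w$ is the superspace operator. By \eqref{W1} and \eqref{W2}, the same equation then holds for $T^\pm$ and $C$.

For a minimal multiplet, the $\Phi(v)$ with $v\in\H_z$ form a row spinor $\Phi_z$ of $SO(\N)$. These spinors are the Fourier modes, in the phase of $\xi$, of one superfield $\Phi(x,\theta,\bar\theta,\xi,\bar\xi)=\sum_z\Phi_z$. Its part with $\s=+1$ is commuting and its part with $\s=-1$ is anticommuting. For even $\N$ its $SO(\N)$ chirality is $\s$, and $R^{IJ}$ acts by right multiplication with the matrix \eqref{R}. We factorize \eqref{g} as
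\begin{equation}\label{ab}
\a_z=\tfrac12\w(\nu_\s-z-\tfrac12-\s r),\qquad \b_z=\tfrac12\w(\nu_\s+z+\tfrac12+\s r).
\end{equation}
Then \eqref{std} and \eqref{gen} become
\begin{align}
\bar\xi^\ad\Dd^I_\ad\Phi&=0,\label{E1}\\
\xi^\a\bar\xi^\ad\cP_{\a\ad}\Phi&=\Phi,\label{E2}\\
G^I\Phi&=\tfrac12\w\,(\nu_{-\s}+\tfrac12-z+\s r)\,\Phi\g^I,\label{E3}\\
\bar G^I\Phi&=\tfrac12\w\,(\nu_\s+\tfrac12+z+\s r)\,\Phi\g^I,\label{E4}
\end{align}
with the operators \eqref{cov}. These equations are manifestly $OSp(\N|4)$ covariant. Note that $\Phi$ is chiral only along $\bar\xi$, and that the last two equations tie its commuting and anticommuting parts together.

\subsection{Consistency and irreducibility}

The system is overdetermined, so we must show that its differential consequences do not destroy its content. We do this for the general equations \eqref{gen}, with $\w>0$.

Let $\U$ be the enveloping algebra of $osp(\N|4)$, and $\J$ the left ideal generated by $m,\bar m,P-1,\bar q^I$. The class of $1$ in $\U/\J$ is a standard state, so by section 2.2 the algebra $\W$ acts on $\U/\J$ by right multiplication. The space of all covariant derivatives of $\Phi$, modulo all consequences of the equations, is the $\U$-module
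\begin{equation}
\V=(\U/\J)\otimes_\W\H .
\end{equation}

\paragraph{A basis of $\V$.}
By the Poincar\'e--Birkhoff--Witt theorem, $\U/\J$ has a basis of ordered monomials in the remaining generators. We give them the following degrees:
\begin{equation}
1:\ q;\qquad 2:\ k,\bar k,n,\bar n,R;\qquad 3:\ s,\bar s;\qquad 4:\ m',\bar m',P'.
\end{equation}
Also $\bar q$ has degree 1 and $m,\bar m,P$ have degree 0. The degree is $2$ minus the weight under $n+\bar n$, so every bracket lowers it by two. To leading degree, therefore, the generators (anti)commute. To this accuracy $z=\bar n-n$ and
\begin{equation}
G=s+\dots,\quad \bar G=\bar s+\dots,\quad T^+=\tfrac12m'+\dots,\quad T^-=-\tfrac12\bar m'+\dots,\quad C=P'+\dots,
\end{equation}
where the dots are products of generators of lower degree. This is a triangular change of variables. Hence another basis of $\U/\J$ consists of the products $XY$, where
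\begin{equation}\label{X}
X=k^{\,i}\,\bar k^{\,j}\,n^{\,l}\,q^{I_1}\cdots q^{I_p},\qquad I_1<\dots<I_p,
\end{equation}
and $Y$ is an ordered monomial in $z,R,G,\bar G,T^\pm,C$ with no odd factor repeated.

The monomials $Y$ span $\W$, because its relations express each bracket of generators through terms of lower total degree. For brackets involving $T^\pm$ this follows by writing $\w T^+=(G^1)^2$ and $\w T^-=(\bar G^1)^2$. Thus $\U/\J$ is a free right $\W$-module with basis $X$, and
\begin{equation}\label{V}
\V=\bigoplus\nolimits_X X\otimes\H .
\end{equation}

\paragraph{The free data.}
A Taylor series at a point of the supergroup is the same as an assignment of values to all covariant derivatives at that point. Taylor series solutions are therefore the linear functionals on $\V$. By \eqref{V}, \emph{the values of the derivatives $X\Phi(v)$ at a point can be prescribed freely, and they determine a unique formal solution}. For each basis vector of $\H$ these data are $2^\N$ power series in three variables, as expected for the on-shell wave functions of a supermultiplet.

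\paragraph{Irreducibility.}
Filter $\V$ by the degree of $X$. By \eqref{lc}, the operators $m$, $\bar m$ and $P-1$ lower this degree by at least two. To leading order they act on \eqref{X} as $-2\,\pa/\pa k$, $-2\,\pa/\pa\bar k$ and $-\pa/\pa n$. The operator $\bar q^I$ lowers the degree by at least one, and acts as $\pa/\pa q^I$ on terms free of $\bar k$.

Take a nonzero vector of least degree in a submodule of $\V$. All these operators annihilate it. So its leading part contains no $k,\bar k,n$, and then no $q$, which means that the vector lies in $1\otimes\H$. If $\H$ is irreducible, the submodule contains all of $1\otimes\H$ and equals $\V$. Hence \emph{the system is irreducible: any further linear covariant constraint on the modes $\Phi_z$ either follows from the equations or forces $\Phi=0$}.

The Casimir built from the covariant derivatives equals the one built from the isometries. The bound \eqref{bound} therefore applies to any ghost-free space of solutions, whatever boundary conditions are used to select it.

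\subsection{The flat limit}

Set $\nu_\pm=2\sqrt{\mu/\w}$ and $r=0$, and let $\w\to0$ at fixed $\mu$ and $z$. Then $\a_z$ and $\b_z$ behave as $\sqrt{\mu\w}$, so \eqref{E3} and \eqref{E4} become $G^I\Phi=\bar G^I\Phi=0$. Their consequences
\begin{equation}
T^+\Phi_z=\w^{-1}\a_z\a_{z+1}\Phi_{z+2},\qquad T^-\Phi_{z+2}=\w^{-1}\b_z\b_{z+1}\Phi_z
\end{equation}
have the finite limit $T^\pm\Phi=\mu\Phi$, and must now be kept as separate equations.

At $\w=0$ we have $\bar G=\bar s$, so $\Phi$ is fully chiral and $T^-\Phi=-\bar t\Phi$. The equation $s^I\Phi=kq^I\Phi$ gives $\ve^{\a\b}\D^I_\a\D^J_\b\Phi=(q^Is^J+q^Js^I)\Phi=0$. Conversely, acting on this with $\bar q$ returns $G^I\Phi=0$. The limiting system is thus
\begin{equation}\label{flat}
\begin{gathered}
\Dd^I_\ad\Phi=0,\qquad \D^{I\a}\D^J_\a\Phi=0,\\
\xi^\a\bar\xi^\ad\cP_{\a\ad}\Phi=\Phi,\qquad t\Phi=\mu\Phi,\qquad \bar t\Phi=-\mu\Phi .
\end{gathered}
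\end{equation}
The matrices $\g^I$ have dropped out. The $SO(\N)$ components of $\Phi$ decouple, and so do its two parities.

Equation \eqref{W2} now gives $\Box\Phi=0$. For the momentum $\cP_{\a\ad}={\rm diag}(\kappa,0)$ we have $t=\kappa\bar\xi^{\dot1}\pa_2$, and the general solution is
\begin{equation}
\Phi=\delta\big(\kappa|\xi^1|^2-1\big)\,
\exp\!\big[\mu(\xi^1\xi^2-\bar\xi^{\dot1}\bar\xi^{\dot2})\big]\,F(\arg\xi^1),\qquad \kappa>0 .
\end{equation}
Here $F$ is a chiral plane wave with $\D^I_2F=0$, so it has $2^\N$ components, each an arbitrary function of the angle. The null rotations $\xi^2\to\xi^2+b\,\xi^1$ multiply $\Phi$ by the phase $\exp[2i\mu\,{\rm Im}(b\,e^{i\varphi})/\kappa]$, with $\varphi=2\arg\xi^1$. This is the angle basis of a CSR with spin scale $\mu$. Each parity of $F$ thus carries one unitary irreducible $\N$-extended sCSR.

For $\N=1$, \eqref{flat} is the chiral system $\Dd_\ad\Phi=\D^2\Phi=0$ of \cite{BGK}, with Wigner's conditions written in a spinor variable that selects one sign of the frequency. By \eqref{dim}, a single flat sCSR has no AdS deformation. At least $d$ multiplets with single valued vacua and $d$ with double valued vacua must be combined.

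\section{Components and the single and double valued CSR in AdS}

The equations determine $\bar q\Phi$, $s\Phi$ and $\bar s\Phi$, so the independent component fields are $q^{I_1}\cdots q^{I_p}\Phi$ at $\theta=\bar\theta=0$. We work them out for $\N=1$, labeling the modes by $u=z+\frac12$. For a standard superfield $v$ of charge $u$, eqs.~\eqref{lc}, \eqref{G} and \eqref{T} give
\begin{equation}\label{comp}
\begin{aligned}
&t\,v=T^+v, && t\,qv=qT^+v+Gv,\\
&\bar t\,v=-T^-v-q\bar Gv, && \bar t\,qv=-qT^-v,\\
&\Sigma\,v=qGv+\tfrac12\w(u-2)v,\quad && \Sigma\,qv=\bar Gv-\tfrac12\w(u+1)qv .
\end{aligned}
\end{equation}
For $\epsilon=\pm1$ define
\begin{equation}
\chi^\epsilon_u=\tfrac12\w(\epsilon\nu_\s+u)\,\Phi_u+\xi^\a\D_\a G\Phi_u .
\end{equation}
When $\nu_\pm\neq0$, these combinations span all $\Phi_u$ and $q\Phi_u$.

We use \eqref{comp} together with $\bar GG\,\Phi_u=\frac14\w^2(\nu_\s^2-u^2)\Phi_u$. It follows that $\Sigma\chi^\epsilon_u=\w(\frac12\epsilon\nu_\s-1)\chi^\epsilon_u$, and that $t$ and $\bar t$ map $\chi^\epsilon_u$ to multiples of $\chi^\epsilon_{u+2}$ and $\chi^\epsilon_{u-2}$. With $C_B=C+\w\Sigma$ and $\lambda=u/2$ we obtain
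\begin{equation}\label{bos}
\begin{aligned}
\xi^\a\bar\xi^\ad\cP_{\a\ad}\,\chi&=\chi,\\
C_B\,\chi&=\w^2\big(p_1^2+p_2^2-\tfrac52\big)\chi,\\
-\bar t\,t\,\chi&=\w^2\big[p_1^2-(\lambda+\tfrac12)^2\big]\big[p_2^2-(\lambda+\tfrac12)^2\big]\chi,
\end{aligned}
\end{equation}
where $p_1=\frac12(\nu_\s+\epsilon)$ and $p_2=\frac12\nu_{-\s}$.

No spinor derivative appears in \eqref{bos}, so it holds for the components $\chi|_{\theta=\bar\theta=0}$. These are Wigner-type equations for AdS continuous spin fields with the two labels $p_1,p_2$ of \cite{M2}. A massive field would have $p_1=j+\frac12$ and $p_2=E-\frac32$, up to their order.

Even $u$ gives two single valued CSR, with labels $\big(\frac12(\nu_+\pm1),\frac12\nu_-\big)$. Odd $u$ gives two double valued CSR, with labels $\big(\frac12(\nu_-\pm1),\frac12\nu_+\big)$. This is the pattern of the massive supermultiplet continued to complex spin (compare \cite{KZ}). In the flat limit $C_B\to0$ and $-\bar tt\to\mu^2$ for all four fields.

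\section{Summary and discussion}

We computed the little superalgebra of $osp(\N|4)$, classified its minimal continuous spin representations, and converted them into superfield equations. The family that exists for every $\N$ is described by an $SO(\N)$ spinor superfield $\Phi(x,\theta,\bar\theta,\xi,\bar\xi)$ obeying
\begin{equation*}
\begin{gathered}
\bar\xi^\ad\Dd^I_\ad\Phi=0,\qquad \xi^\a\bar\xi^\ad\cP_{\a\ad}\Phi=\Phi,\\
\ve^{\a\b}\bar\xi^\ad\cP_{\a\ad}\D^I_\b\Phi=\big[\sqrt{\mu\w}+\tfrac12\w(\tfrac12-z)\big]\Phi\g^I,\\
\big[\ve^{\ad\bd}\xi^\a\cP_{\a\ad}\Dd^I_\bd+\w\,\xi^\a\D^I_\a\,\bar\xi\cdot\bar\pa\big]\Phi
+\tfrac12\w\,\xi^\a\D^J_\a\Phi\g^{IJ}=\big[\sqrt{\mu\w}+\tfrac12\w(\tfrac12+z)\big]\Phi\g^I,
\end{gathered}
\end{equation*}
with $z=\bar\xi\cdot\bar\pa-\xi\cdot\pa-\N/2$. For $\N\geq3$ there is no other minimal family, and for $\N=1,2$ there is one more parameter. The equations are formally integrable, and irreducible when no $g_z$ vanishes. They contract to the flat equations \eqref{flat}, whose $\N=1$ case is the chiral description of \cite{BGK}.

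The flat multiplets are unitary, and the AdS ones are not. For the family above, the ratio of successive norms is proportional to $g_z=\w\mu-\frac14\w^2(z+\frac12)^2$. It turns negative at superhelicity close to $\sqrt{\mu/\w}$, so the ghosts move to infinite helicity as the radius grows. The bound \eqref{bound} shows that no other choice of multiplet avoids them at finite radius.

Our results concern free equations of motion, and in AdS their local solutions in the sense of Taylor series. We have not constructed an action, and for $\N\geq2$ we have not classified the non-minimal multiplets. Sections 2.4 and 3.3 apply to those multiplets without change.

\end{document}
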